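\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{result}{Main Result}
\numberwithin{equation}{section}

\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\rc}{\widehat{\mathbb{R}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rat}{\mathrm{Rat}}
\DeclareMathOperator{\orb}{Orb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Completely invariant Julia sets of rational semigroups\\
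and a conjecture of Stankewitz, Sugawa and Sumi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ and $g$ be rational maps with different Julia sets. Stankewitz, Sugawa and Sumi conjectured that the smallest infinite closed set which is completely invariant under both maps is the Riemann sphere, a circle or a circular arc. We disprove this conjecture by organizing grand orbits into a graph directed system. Counterexamples fill an open set in all degrees, and the invariant set can be a Cantor set or a nowhere analytic quasicircle. In the other direction, we prove the conjecture for non-discrete semigroups, and we determine all maps $f$ for which the invariant set can lie strictly between the Julia set of $f$ and the sphere.
\end{abstract}

\section{Introduction}

\subsection{Background}

This paper is about closed subsets of the Riemann sphere $\rs$ which are {\bf completely invariant under several rational maps at once}. By a rational semigroup we mean a non-empty set of rational maps of degree at least two which is closed under composition. The dynamics of such semigroups goes back to Hinkkanen and Martin \cite{hm}.

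The Julia set $J(f)$ of a single map has two classical descriptions. It is the set where the iterates fail to be normal, and it is the smallest closed set $A$ with $\#A\ge 3$ and $f^{-1}(A)=A$. For a semigroup $G$ these descriptions lead to different sets. The first gives the Julia set $J(G)$. The second gives the {\bf completely invariant Julia set}
\[
E(G):=\bigcap\{A\subset\rs\,;\ A\text{ is closed},\ \#A\ge3,\ g^{-1}(A)=A\text{ for all }g\in G\},
\]
which was studied by Stankewitz \cite{st1}, \cite{st2}. It contains $J(f)$ for every $f\in G$.

Suppose that the Julia sets of the elements of $G$ are not all equal. Stankewitz \cite{st1} proved that $E(G)=\rs$ if $G$ contains two polynomials with different Julia sets. For Blaschke products $E(G)$ can be a circle, and Hinkkanen and Martin conjectured that $E(G)$ is always the sphere or a Jordan curve (see \cite{st2}). In 2004 Stankewitz, Sugawa and Sumi found examples in which $E(G)$ is a segment, and they proposed the following corrected statement.

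\begin{conj}[{\cite[Conjecture 1.3]{sss}}]\label{conj}
Let $G$ be a rational semigroup containing two maps with different Julia sets. Then $E(G)$ is $\rs$, a circle, or an arc of a circle.
\end{conj}

Here lines count as circles. In support of the conjecture they pointed to the difficulty of deforming several Blaschke products by one quasiconformal map so that the invariant circle is not round any more \cite[Remark 1.1]{sss}. To our knowledge the conjecture has remained open.

We show that {\bf Conjecture \ref{conj} is false}, and that such a deformation exists. Our construction resembles the approach of Sumi and Watanabe \cite{sw} to Markov random dynamics. They let a directed graph decide which maps may follow one another, and they replace an invariant set by an {\bf invariant family of sets indexed by the vertices}. Grand orbits have a similar structure. A shortest path inside a grand orbit obeys a Markovian rule, since it never uses the grand orbit relation of the same generator twice in a row. For the resulting set-valued system a family of disjoint discs can be invariant, although their union is not invariant under the semigroup. This family confines $E(G)$.

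Several ideas are borrowed. The invariance argument is a version of Klein's combination theorem \cite{maskit}, which Bullett \cite{bul} extended to the covering correspondences $f(z)=f(w)$. The distinction between the discrete and the foliated part of the grand orbit relation of one map is due to McMullen and Sullivan \cite{ms}. Our deformation is modelled on that of Bers \cite{bers}. The positive results follow the line of Levin \cite{lev} and Levin and Przytycki \cite{lp}, who showed that too many local symmetries force a Julia set to be laminated.

\subsection{Main results}

We write $\rat_d$ for the space of rational maps of degree $d$ with the topology of uniform convergence, and $\langle f_1,\dots,f_m\rangle$ for the semigroup generated by $f_1,\dots,f_m$. A cycle is {\it geometrically attracting} if its multiplier $\lambda$ satisfies $0<|\lambda|<1$.

\begin{result}[Theorem \ref{thm-disconnected}, Corollary \ref{cor-open}]\label{res1}
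Let $m\ge2$. Let $f_1,\dots,f_m$ be rational maps of degree at least two, each of which has a geometrically attracting or parabolic cycle. Then there are M\"obius conjugates $g_i$ of $f_i$ such that the sets $J(g_i)$ are pairwise disjoint and $E(\langle g_1,\dots,g_m\rangle)$ is disconnected and nowhere dense. Moreover, for all $d_1,\dots,d_m\ge2$, Conjecture \ref{conj} fails on a non-empty open subset of $\rat_{d_1}\times\dots\times\rat_{d_m}$.
\end{result}

For instance, $E(\langle f,g\rangle)$ is a Cantor set for
\begin{equation}\label{eq-explicit}
f(z)=\frac{z^2+6z+7}{z+3},\qquad g(z)=\frac{z-6z^2}{1-12z+28z^2}
\end{equation}
(Example \ref{ex-cantor}). The conjecture also fails when $E(G)$ is assumed to be a Jordan curve.

\begin{result}[Theorem \ref{thm-quasicircle}, Remark \ref{rem-analytic}]\label{res2}
There are two quadratic rational maps with different Julia sets which generate a semigroup $G$ such that $E(G)$ is a quasicircle containing no analytic arc.
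\end{result}

The remaining results describe what survives of the conjecture. We call $G$ {\it discrete} if, for every $d$, the set $G\cap\rat_d$ has no accumulation point in $\rat_d$.

\begin{result}[Theorem \ref{thm-nondiscrete}]\label{res3}
Conjecture \ref{conj} holds for every rational semigroup which is not discrete, and in particular for every uncountable one.
\end{result}

Finally, the hypothesis on cycles in Main Result \ref{res1} cannot be weakened.

\begin{result}[Theorem \ref{thm-foliated}, Corollary \ref{cor-iff}]\label{res4}
If $E(G)$ meets a superattracting basin, a Siegel disc or a Herman ring of some element of $G$, then $E(G)=\rs$. A rational map $f$ of degree at least two belongs to a rational semigroup $G$ with $J(f)\ne E(G)\ne\rs$ if and only if $f$ has a geometrically attracting or parabolic cycle.
\end{result}

Main Result \ref{res4} contains Stankewitz's theorem on polynomials, and it gives the same conclusion for postcritically finite rational maps (Corollary \ref{cor-pcf}). We do not treat the separate question about $J(G)$ for polynomial semigroups raised in \cite[Conjecture 1.5]{sss}.

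\subsection{Organization}

Section \ref{sec-pre} collects facts on grand orbits and on sets which meet each grand orbit at most once. In Section \ref{sec-setting} we construct the graph directed system and its invariant family. Section \ref{sec-main} contains the proofs of the main results: Main Result \ref{res1} in subsection \ref{sub-disc}, Main Result \ref{res2} in subsection \ref{sub-qc}, and Main Results \ref{res3} and \ref{res4} in subsection \ref{sub-rigid}. Standard facts on the iteration of one map are taken from \cite{mil}, and those on quasiconformal maps from \cite{ahl}.

\section{Preliminaries}\label{sec-pre}

In subsection \ref{sub-orbits} we describe $E(G)$ as the closure of a grand orbit. In subsection \ref{sub-trans} we introduce transversals, which play the role of fundamental domains.

\subsection{Grand orbits}\label{sub-orbits}

\begin{definition}
For a non-constant rational map $f$, we write $x\sim_f y$ if $f^a(x)=f^b(y)$ for some $a,b\ge0$. For a family $\mathcal F$ of such maps, $\sim_{\mathcal F}$ is the equivalence relation generated by all $\sim_f$ with $f\in\mathcal F$. Its classes are the {\it grand orbits} of $\mathcal F$. We denote by $\orb_{\mathcal F}(A)$ the union of the grand orbits which meet $A$.
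\end{definition}

A set is completely invariant under every member of $\mathcal F$ exactly when it is a union of grand orbits. A semigroup has the same grand orbits as any set of its generators. Rational maps are continuous, open and finite-to-one. Hence the closure, the boundary and the set of accumulation points of a completely invariant set are completely invariant, and $\orb_{\mathcal F}(A)$ is open if $A$ is open.

The next lemma is essentially contained in \cite{st1}, \cite{st2}.

\begin{lemma}\label{lem-basic}
Let $G$ be a rational semigroup.
\begin{enumerate}
\item[(i)] If $f\in G$ and $x\in J(f)$, then $\orb_G(x)$ is a dense subset of $E(G)$.
\item[(ii)] $E(G)$ is perfect. If $E(G)\ne\rs$, then it is nowhere dense.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure of $\orb_G(x)$ and the set of accumulation points of $E(G)$ are closed, completely invariant subsets of $E(G)$ containing $J(f)$. By minimality both equal $E(G)$. If $E(G)\ne\rs$ had an interior point, then $\partial E(G)$ would separate the sphere and so would be infinite. Minimality would give $\partial E(G)=E(G)$, which is absurd.
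\end{proof}

\begin{notation}
Let $w=((g_1,s_1),\dots,(g_n,s_n))$ be a word with $g_k\in\mathcal F$ and $s_k\in\{+,-\}$. Consider all $(x_0,\dots,x_n)\in\rs^{\,n+1}$ such that $x_k=g_k(x_{k-1})$ if $s_k=+$, and $g_k(x_k)=x_{k-1}$ if $s_k=-$. We denote by $R_w$ the set of the resulting pairs $(x_0,x_n)$. A {\it branch} of $R_w$ is a conformal map on an open set whose graph lies in $R_w$.
\end{notation}

The relation $\sim_{\mathcal F}$ is the union of the sets $R_w$. Each $R_w$ is the projection of a projective algebraic set, so it is a closed algebraic subset of $\rs\times\rs$.

\begin{lemma}\label{lem-branch}
Let $(x,y)\in R_w$ and let $W$ be a neighborhood of $y$. Then $x$ has a neighborhood $U$ such that near each $x'\in U\setminus\{x\}$ there is a branch $\varphi$ of $R_w$ with $\varphi(x')\in W\setminus\{y\}$.
\end{lemma}

\begin{proof}
For words of length one this follows from the local normal form $z\mapsto z^k$ of a rational map. The property is preserved by concatenation of words.
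\end{proof}

\subsection{Transversals}\label{sub-trans}

\begin{definition}
A set is a {\it transversal} for $\mathcal F$ if it contains at most one point of each grand orbit of $\mathcal F$.
\end{definition}

If $\deg f\ge2$, then an open transversal for $f$ is disjoint from $J(f)$. Indeed, the backward orbit of any point of the perfect set $J(f)$ is dense in $J(f)$.

\begin{lemma}\label{lem-trans}
Let $f$ be a rational map of degree $d\ge2$.
\begin{enumerate}
\item[(i)] If $f(H)\subset H$ and $f$ is injective on $H$, then $H\setminus f(H)$ is a transversal for $f$.
\item[(ii)] If $f$ has a geometrically attracting or parabolic cycle, then some open round disc is a transversal for $f$.
\item[(iii)] If $f$ has a geometrically attracting fixed point, then some open round disc is a transversal for every map in a neighborhood of $f$ in $\rat_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x,y\in H\setminus f(H)$ and $f^a(x)=f^b(y)$ with $a\le b$. Injectivity gives $x=f^{b-a}(y)$. Since $x\notin f(H)$, we get $a=b$ and $x=y$.

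(ii) Take a component of the immediate basin of the cycle and let $q$ be the period of this component. It contains an $f^q$-invariant domain $H_0$ on which $f^q$ is conformally conjugate to $z\mapsto\lambda z$ on a disc, with $0<|\lambda|<1$, or to $z\mapsto z+1$ on a right half-plane. The sets $f^j(H_0)$, $0\le j<q$, lie in distinct Fatou components, which $f$ permutes. So $f$ is injective on their union $H$. The set $H\setminus f(H)=H_0\setminus f^q(H_0)$ has interior points, and (i) applies.

(iii) Choose a small disc $H$ around the fixed point such that $f$ is injective near $\overline H$ and $f(\overline H)\subset H$. Choose an open round disc $B$ with $\overline B\subset H\setminus f(\overline H)$. These conditions persist under small perturbations of $f$, and (i) applies again.
\end{proof}

\begin{example}\label{ex-f}
The first map in \eqref{eq-explicit} is
\begin{equation}\label{eq-f}
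f(z)=z+3-\frac{2}{z+3}.
\end{equation}
It preserves the upper half-plane $\HH$ and the lower half-plane, and it is a covering of degree two of $\rc:=\RR\cup\{\infty\}$. On $H:=\{\re z>-1\}$ we have $|z+3|>2$, so $\re f(z)>\re z+2$. If $f(z)=f(z')$ with finite $z\ne z'$, then $(z+3)(z'+3)=-2$, so $f$ is injective on $H$. By Lemma \ref{lem-trans}(i), the strip $\{|\re z|<1\}$ is a transversal for $f$.
\end{example}

\begin{lemma}\label{lem-beltrami}
Let $D$ be an open transversal for a finite family $\mathcal F$, and let $\mu_0$ be a Beltrami differential on $D$ with $\|\mu_0\|_\infty<1$. Then $\mu_0$ extends to a Beltrami differential $\mu$ on $\rs$ with the same norm, which vanishes outside $\orb_{\mathcal F}(D)$ and satisfies $f^*\mu=\mu$ almost everywhere for all $f\in\mathcal F$.
\end{lemma}

\begin{proof}
For $x\in\orb_{\mathcal F}(D)$ let $\pi(x)$ be the unique point of $D$ in the grand orbit of $x$. Then $\pi\circ f=\pi$ for $f\in\mathcal F$. The grand orbits of the critical points of the members of $\mathcal F$ form a countable set. If $x$ is outside this set, then some branch maps a neighborhood of $x$ into $D$, and by uniqueness this branch coincides with $\pi$. So $\pi$ is locally conformal outside a countable set. Put $\mu:=\pi^*\mu_0$ on $\orb_{\mathcal F}(D)$ and $\mu:=0$ elsewhere.
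\end{proof}

\section{Settings of graph directed systems of grand orbits}\label{sec-setting}

We now attach a set-valued graph directed system to finitely many maps. The notion of a forward invariant family is that of \cite[Section 2.1]{sw}, except that our edges carry relations instead of maps. The outcome is Proposition \ref{prop-main}, which splits $E(G)$ into pieces indexed by the vertices.

\begin{setting}\label{setting}
Let $m\ge2$ and $V:=\{1,\dots,m\}$. Let $\mathcal F=\{f_1,\dots,f_m\}$ consist of non-constant rational maps, where degree one is allowed. Let $Y\subset\rs$ be completely invariant under $\mathcal F$. For each $i\in V$ let $D_i\subset Y$ be a transversal for $f_i$. We assume that the sets $L_i:=Y\setminus D_i$ are pairwise disjoint, and we put $D:=\bigcap_{i\in V}D_i$.
\end{setting}

\begin{definition}
For $j\in V$ define a set-valued map on $Y$ by
\[
\Theta_j(x):=\{y\,;\ y\sim_{f_j}x,\ y\ne x\}.
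\]
The system $S$ has vertex set $V$ and one edge $(i,j)$ for each pair $i\ne j$, and this edge carries $\Theta_j$. An {\it admissible path} with labels $i_1,\dots,i_n$ is a sequence $x_0,\dots,x_n$ such that $x_k\in\Theta_{i_k}(x_{k-1})$ for all $k$ and consecutive labels are different. A family $(A_i)_{i\in V}$ is {\it forward $S$-invariant} if $\Theta_j(A_i)\subset A_j$ whenever $i\ne j$.
\end{definition}

Two distinct points of one grand orbit of $\mathcal F$ in $Y$ are joined by a chain $x_0\sim_{f_{i_1}}x_1\sim_{f_{i_2}}\dots\sim_{f_{i_n}}x_n$. A shortest such chain is an admissible path, because each $\sim_{f_j}$ is transitive.

\begin{lemma}\label{lem-pingpong}
In Setting \ref{setting} the following hold.
\begin{enumerate}
\item[(i)] The family $(L_i)_{i\in V}$ is forward $S$-invariant. An admissible path with $x_0\in D_{i_1}$ satisfies $x_{k-1}\in D_{i_k}$ and $x_k\in L_{i_k}$ for all $k\ge1$.
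\item[(ii)] $D$ is a transversal for $\mathcal F$.
\item[(iii)] $\orb_{\mathcal F}(D)\subset\orb_{f_j}(D_j)$ for every $j\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D_j$ is a transversal for $f_j$, we have $\Theta_j(D_j)\subset L_j$. Also $L_i\subset D_j$ for $i\ne j$. This gives (i) by induction on $k$.

Let $x\in D$, and let $y\ne x$ lie in the grand orbit of $x$. Join $x=x_0$ to $y=x_n$ by an admissible path. By (i) we have $y\in L_{i_n}$, so $y\notin D$. This proves (ii). If $j\ne i_n$, then $y\in D_j$. If $j=i_n$, then $y\sim_{f_j}x_{n-1}\in D_j$. This proves (iii).
\end{proof}

Recall from \cite{sumi} that the kernel Julia set of $G$ is $J_{\ker}(G):=\bigcap_{g\in G}g^{-1}(J(G))$.

\begin{prop}\label{prop-main}
In Setting \ref{setting}, suppose that $Y=\rs$, that every $D_i$ is open and that $\deg f_i\ge2$ for all $i$. Put $G:=\langle f_1,\dots,f_m\rangle$ and $E_i:=E(G)\cap L_i$.
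\begin{enumerate}
\item[(i)] We have $J(f_i)\subset E_i$ and $E(G)=E_1\sqcup\dots\sqcup E_m$. In particular, $E(G)$ is disconnected and nowhere dense.
\item[(ii)] For every $j\in V$ we have $E_j=\overline{\bigcup_{i\ne j}\Theta_j(E_i)}$.
\item[(iii)] $J_{\ker}(G)=\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The open transversal $D_i$ is disjoint from $J(f_i)$, and hence so is $\orb_{f_i}(D_i)$. Thus $J(f_i)\subset E_i$. By Lemma \ref{lem-pingpong}(iii), the closed, completely invariant set $\rs\setminus\orb_G(D)$ contains $J(f_1)$. It therefore contains $E(G)$, so $E(G)\subset\rs\setminus D=\bigcup_iL_i$. The sets $E_i$ are non-empty, compact and disjoint, so $E(G)$ is disconnected. It is nowhere dense by Lemma \ref{lem-basic}.

(ii) The right-hand side lies in $E_j$ by Lemma \ref{lem-pingpong}(i). Conversely, fix $i_0\ne j$. By Lemma \ref{lem-basic}, the set $\orb_G(J(f_{i_0}))\cap L_j$ is dense in $E_j$. For a point $y$ of this set, take a shortest chain $x_0,\dots,x_n=y$ starting in $J(f_{i_0})$. It is admissible, $n\ge1$, and $i_1\ne i_0$. So $x_k\in E_{i_k}$ for all $k\ge0$. Hence $i_n=j$ and $y\in\Theta_j(E_{i_{n-1}})$.

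(iii) For $n\ge1$, the open set $D_i\cap f_i^{-n}(D_i)$ consists of fixed points of $f_i^n$, so it is empty. Thus $f_i^n(D_i)\subset L_i\subset D_j$ for $j\ne i$. It follows that the open set $U:=\bigcup_{i\in V}\bigcup_{n\ge1}f_i^n(D_i)$ is forward invariant under $G$. It misses the open set $D$, which is non-empty because $\rs$ is connected. By Montel's theorem $U\cap J(G)=\emptyset$. Every point of $\rs$ lies in some $D_i$, and $f_i$ sends it into $U$.
\end{proof}

\section{Completely invariant Julia sets on $\rs$}\label{sec-main}

We apply Section \ref{sec-setting} twice: with $Y=\rs$ in subsection \ref{sub-disc}, and with $Y=\HH$ in subsection \ref{sub-qc}. Subsection \ref{sub-rigid} deals with the opposite situation, in which $E(G)$ is locally invariant under a flow.

\subsection{Disconnected examples}\label{sub-disc}

\begin{theorem}\label{thm-disconnected}
Let $m\ge2$, and let $f_1,\dots,f_m$ be rational maps of degree at least two, each with a geometrically attracting or parabolic cycle. Let $L_1,\dots,L_m$ be pairwise disjoint closed round discs. Then there are M\"obius conjugates $g_i$ of $f_i$ such that
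\[
J(g_i)\subset L_i\quad\text{for all }i,\qquad E(\langle g_1,\dots,g_m\rangle)\subset L_1\cup\dots\cup L_m .
\]
In particular, $E(\langle g_1,\dots,g_m\rangle)$ is disconnected and nowhere dense, and Conjecture \ref{conj} is false.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-trans}(ii), some open round disc $B_i$ is a transversal for $f_i$. Choose a M\"obius map $\sigma_i$ with $\sigma_i(B_i)=\rs\setminus L_i$, and put $g_i:=\sigma_i\circ f_i\circ\sigma_i^{-1}$. Then $\rs\setminus L_i$ is a transversal for $g_i$, and Proposition \ref{prop-main} applies.
\end{proof}

\begin{cor}\label{cor-open}
For $m\ge2$ and $d_1,\dots,d_m\ge2$, the tuples which generate a counterexample to Conjecture \ref{conj} have non-empty interior in $\rat_{d_1}\times\dots\times\rat_{d_m}$.
\end{cor}

\begin{proof}
In the proof above take $f_i(z)=z/2+z^{d_i}$, and take $B_i$ from Lemma \ref{lem-trans}(iii). Then $\rs\setminus L_i$ is a transversal for all maps near $g_i$.
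\end{proof}

\begin{example}\label{ex-cantor}
Let $f,g$ be as in \eqref{eq-explicit} and $G=\langle f,g\rangle$. We have $g=\sigma\circ f\circ\sigma$, where $\sigma$ is the involution $z\mapsto-1/(2z)$. By Example \ref{ex-f}, the disc $D_1=\{|z|<1\}$ is a transversal for $f$. So $D_2=\sigma(D_1)=\{|z|>1/2\}\cup\{\infty\}$ is a transversal for $g$. By Proposition \ref{prop-main}, the Julia sets of $f$ and $g$ are disjoint and $E(G)$ misses the annulus $\{1/2<|z|<1\}$.

The circle $\rc$ is completely invariant, so $E(G)\subsetneq\rc$. Both maps are double coverings of $\rc$. Hence the boundary of $E(G)$ relative to $\rc$, which is non-empty, is completely invariant and infinite. By minimality it equals $E(G)$. So $E(G)$ is a perfect, nowhere dense subset of $\rc$, that is, a Cantor set.
\end{example}

\subsection{A quasicircle}\label{sub-qc}

Throughout this subsection $f$ is the map \eqref{eq-f}, and
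\[
\gamma(z):=-\frac{z+5}{5z+1},\qquad G_0:=\langle f,\gamma\circ f\rangle .
\]
The map $\gamma$ is an involution which preserves $\HH$. It exchanges $1$ and $-1$, and it exchanges the two sides of the unit circle, because $|z+5|^2-|5z+1|^2=24(1-|z|^2)$. We have
\begin{equation}\label{eq-der}
f'(z)=1+\frac{2}{(z+3)^2},\qquad \gamma'(z)=\frac{24}{(5z+1)^2}=\frac{(5\gamma(z)+1)^2}{24}.
\end{equation}
Since $f$ is surjective, $G_0$ and $\{f,\gamma\}$ have the same grand orbits.

\begin{lemma}\label{lem-circle}
We have $J(f)\ne J(\gamma\circ f)$ and $E(G_0)=\rc$.
\end{lemma}

\begin{proof}
We have $f(-1)=1$, and $-1$ is a fixed point of $\gamma\circ f$ with multiplier $\frac23\cdot\frac32=1$. So $-1\in J(\gamma\circ f)$. By Example \ref{ex-f}, the Fatou set $F(f)$ contains $H=\{\re z>-1\}$, so it contains $1$ and $-1$. This proves the first claim.

Since $\rc$ is completely invariant, $E(G_0)\subset\rc$. The set $E(G_0)$ contains $-1$ and the parabolic point $\infty$ of $f$. Hence it also contains $1$ and $\gamma(\infty)=-1/5$. Call a component of $\rc\setminus E(G_0)$ a {\it gap}. Both $f$ and $\gamma$ map each gap homeomorphically onto a gap. Suppose that a gap exists. After applying $\gamma$ if necessary, we find one in $(-1,1)$. Let $I$ be a longest gap in $(-1,1)$. We shall produce a longer one.

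We first record an estimate. The map $f$ sends $[-1,\infty)$ increasingly onto $[1,\infty)$, with $f(x)\ge x+2$. So every gap in $(1,\infty)$ has the form $f^n(I')$, where $n\ge1$ and $I'$ is a gap in $(-1,1)$. On $(-1,1)$ we have $f^{k-1}(x)+3>2k$ for $k\ge1$. Therefore
\begin{equation}\label{eq-bound}
f'<\frac32\quad\text{and}\quad (f^n)'<\prod_{k=1}^\infty\Bigl(1+\frac1{2k^2}\Bigr)<e^{\pi^2/12}<3\qquad\text{on }(-1,1).
\end{equation}

{\it Case 1: $I\subset(-1,-1/5)$.} Then $\gamma(I)\subset(1,\infty)$, so $\gamma(I)=f^n(I')$ as above. By \eqref{eq-der} we have $\gamma'>3/2$ on $I$. If $n\ge2$, then $\gamma(I)\subset(3,\infty)$, and so $\gamma'>3$ on $I$. In both cases \eqref{eq-bound} gives $|I'|>|I|$.

{\it Case 2: $I\subset(-1/5,1)$.} Put $I_k:=f^k(\gamma(I))$, so that $I_0\subset(-\infty,-1)$. On $I$ we have
\[
(f\circ\gamma)'(x)=\frac{24}{(5x+1)^2}+\frac{48}{(14x-2)^2}>\frac23+\frac13=1 .
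\]
Since $f'>1$ on every gap, $|I_k|>|I|$ for all $k\ge1$.

The set $F(f)$ contains $H$ and the upper and lower half-planes, so it is connected. Thus $f^k\to\infty$ on all of $F(f)$, and in particular on $I_0$. As $f(x)-x\to3$ when $|x|\to\infty$, the points of $I_0$ tend to $+\infty$. So there is a least $k\ge1$ with $I_k\not\subset(-\infty,-1)$. If $I_k\subset(-1,1)$, then $I_k$ is the required gap.

Otherwise $I_k\subset(1,\infty)$. The solutions of $f(x)>1$ with $x<-1$ form the interval $(-4,-3)$. So $I_{k-1}\subset(-4,-3)$, and $f'>3$ there. Moreover $|I_{k-1}|>|I|$. For $k\ge2$ this was shown above, and for $k=1$ it follows from \eqref{eq-der}, since then $\gamma(I)\subset(-4,-3)$. Hence $|I_k|>3|I|$. Writing $I_k=f^n(I')$ and using \eqref{eq-bound}, we obtain $|I'|>|I|$.

Both cases contradict the choice of $I$. So there are no gaps.
\end{proof}

\begin{theorem}\label{thm-quasicircle}
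There is a quasiconformal homeomorphism $\phi$ of $\rs$ such that $G:=\phi\, G_0\,\phi^{-1}$ is a rational semigroup and the quasicircle $E(G)=\phi(\rc)$ is not a circle. The two generators of $G$ are quadratic and have different Julia sets.
\end{theorem}

\begin{proof}
We use Setting \ref{setting} with $Y=\HH$, $f_1=f$, $f_2=\gamma$ and
\[
D_1=\{z\in\HH\,;\ |\re z|<1\},\qquad D_2=\{z\in\HH\,;\ |z|>1\}.
\]
These are transversals for $f$ and $\gamma$ respectively, and $D_1\cup D_2=\HH$. By Lemma \ref{lem-pingpong}(ii), the open ideal triangle $D=D_1\cap D_2$ with vertices $-1,1,\infty$ is a transversal for $\{f,\gamma\}$.

Let $\Delta$ be the open ideal quadrilateral formed by $D$, $\gamma(D)$ and their common side. It is $\gamma$-invariant, and it contains the two distinct points
\[
e:=\frac{-1+2\sqrt6\,i}{5},\qquad v:=f(-3+\sqrt2\,i)=2\sqrt2\,i .
\]
Here $e$ is the only fixed point of $\gamma$ in $\HH$, and $v$ is the only critical value of $f$ in $\HH$. Let $\rho$ be a conformal map of $\Delta$ onto the unit disc with $\rho(e)=0$. Then $\rho\circ\gamma=-\rho$. Fix $r$ with $|\rho(v)|<r<1$. The annulus $A:=\{r<|\rho|<1\}$ separates $\{e,v\}$ from $\rs\setminus\HH$.

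For $K>1$ let $\mu_0$ be the Beltrami differential of the quasiconformal map $\rho|\rho|^{K-1}$ on $\Delta$. It is $\gamma$-invariant. Extend $\mu_0|_D$ to $\mu$ by Lemma \ref{lem-beltrami}. Then $\mu=\mu_0$ almost everywhere on $\Delta$, and $\mu=0$ outside $\HH$. Let $\phi$ be a quasiconformal homeomorphism with Beltrami differential $\mu$. The conjugates of $f$ and $\gamma$ by $\phi$ are rational, and
\begin{equation}\label{eq-mod}
\operatorname{mod}\phi(A)=K\operatorname{mod}A .
\end{equation}
Julia sets and completely invariant Julia sets are preserved by topological conjugacy. By Lemma \ref{lem-circle}, it only remains to choose $K$ so that $\phi(\rc)$ is not a circle.

Suppose that $\phi(\rc)$ is a circle. Then $\phi$ maps the lower half-plane conformally onto a round disc. After composing with a M\"obius map, we may assume that $\phi$ is the identity there. The rational maps $\phi f\phi^{-1}$ and $\phi\gamma\phi^{-1}$ now agree with $f$ and $\gamma$ on the lower half-plane, and hence everywhere. Since $\phi(\HH)=\HH$, it follows that $\phi(e)=e$ and $\phi(v)=v$. So $\phi(A)$ separates $\{e,v\}$ from $\rs\setminus\HH$. By Gr\"otzsch's theorem, its modulus is bounded by a constant which depends only on $e$ and $v$. For large $K$ this contradicts \eqref{eq-mod}.
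\end{proof}

\subsection{Rigidity}\label{sub-rigid}

\begin{definition}
A point $x\in E(G)$ is {\it flat} if some conformal map sends a neighborhood $U$ of $x$ onto an open square with horizontal and vertical sides, and sends $E(G)\cap U$ onto a union of horizontal segments which cross the square.
\end{definition}

The flat points form a relatively open subset of $E(G)$. If $\varphi$ is a branch of some $R_w$ for $G$, defined near $x\in E(G)$, then $x$ is flat if and only if $\varphi(x)$ is flat. We need one result from function theory.

\begin{theorem}[Bergweiler and Eremenko \cite{be}]\label{thm-be}
Let $\Phi$ be a meromorphic function on $\CC$. If the preimage under $\Phi$ of some set of four points is contained in $\RR$, then $\Phi(\RR)$ is contained in a circle.
\end{theorem}

\begin{prop}\label{prop-flat}
Let $G$ be a rational semigroup. If $E(G)$ has a flat point, then it is $\rs$, a circle or an arc of a circle.
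\end{prop}

\begin{proof}
Write $E=E(G)$ and assume $E\ne\rs$. By Lemma \ref{lem-basic}, $E$ is nowhere dense.

{\it Step 1: a flat repelling fixed point.} Take $f\in G$ and $x\in J(f)$. The grand orbit of $x$ is dense in $E$, so it contains a flat point. By Lemma \ref{lem-branch}, all points of $E$ in a punctured neighborhood of $x$ are flat. Among them is a repelling periodic point $p$ of $f$. Replacing $f$ by an iterate, we assume that $p$ is fixed, with multiplier $\lambda$. Let $\Phi\colon\CC\to\rs$ be a Poincar\'e function at $p$. Thus $\Phi(0)=p$, $\Phi$ is conformal near $0$, and $\Phi(\lambda\zeta)=f(\Phi(\zeta))$. The set $X:=\Phi^{-1}(E)$ is closed and nowhere dense, it contains $0$, and $\lambda X=X$.

{\it Step 2: $X$ is a union of parallel lines.} Since $p$ is flat, there is a non-vanishing holomorphic vector field $u$ on a disc $\{|\zeta|<r\}$ such that every real-time integral curve which meets $X$ stays in $X$. After a linear change of $\zeta$ we have $u(0)=1$. As $\lambda^nX=X$, the vector field
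\[
u_n(\zeta):=(\lambda/|\lambda|)^n\,u(\lambda^{-n}\zeta)
\]
has the same invariance property on $\{|\zeta|<|\lambda|^nr\}$. Choose $n_k\to\infty$ with $(\lambda/|\lambda|)^{n_k}\to1$. Then $u_{n_k}\to1$ locally uniformly on $\CC$. Since $X$ is closed, $X+\RR=X$. So $X=\RR+iC$, where $C\subset\RR$ is closed and nowhere dense and $0\in C$. The line $\lambda\RR$ lies in $X$, so $\lambda$ is real and $\lambda C=C$.

{\it Step 3: $C=\{0\}$.} Suppose not. Then $0$ is an accumulation point of $C$. The open set $\Phi(\CC\setminus\RR)$ meets $E$, so it meets the grand orbit of $p$. Hence $(p,\Phi(\zeta_1))\in R_w$ for some word $w$ and some $\zeta_1\notin\RR$. Let $B\subset\CC\setminus\RR$ be a disc around $\zeta_1$ in which $\Phi$ has no critical point other than possibly $\zeta_1$. Apply Lemma \ref{lem-branch} with $W=\Phi(B)$ and $x'=\Phi(\zeta_0)$, where $\zeta_0\ne0$ is real and small. Lifting the branch by $\Phi$, we obtain a conformal map $\psi$ on a small square centered at $\zeta_0$, with values in $B$, such that
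\begin{equation}\label{eq-rel}
(\Phi(\zeta),\Phi(\psi(\zeta)))\in R_w .
\end{equation}

The map $\psi$ sends each horizontal segment in $X$ to a connected subset of $X$, which must be horizontal. So $\im\psi'(\zeta)=0$ whenever $\im\zeta\in C$. On each vertical segment crossing the square, the real-analytic function $\im\psi'$ thus has a non-isolated zero. Hence it vanishes identically. Therefore $\psi(\zeta)=a\zeta+b$ with $a\in\RR\setminus\{0\}$, and $\beta:=\im b\ne0$ because $\psi(\zeta_0)\notin\RR$.

Since $R_w$ is algebraic, the identity theorem shows that \eqref{eq-rel} holds with this affine map for all $\zeta\in\CC$. Hence $\zeta\in X$ if and only if $a\zeta+b\in X$, that is, $aC+\beta=C$. The commutator of $t\mapsto\lambda t$ and $t\mapsto at+\beta$ is the translation by $(\lambda-1)\beta\ne0$. So $C$ is invariant under the translations by $\lambda^{-n}(\lambda-1)\beta$ for all $n$. This forces $C=\RR$, a contradiction.

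{\it Step 4: conclusion.} We have shown that $\Phi^{-1}(E)=\RR$. The function $\Phi$ omits at most two values and $E$ is perfect, so $E=\overline{\Phi(\RR)}$. Thus $E$ is a non-degenerate continuum, and it lies in a circle by Theorem \ref{thm-be}.
\end{proof}

\begin{rem}\label{rem-analytic}
The Jordan curve of Theorem \ref{thm-quasicircle} contains no analytic arc, since a regular interior point of such an arc would be flat.
\end{rem}

In \cite[Section 4.1]{sw} a holomorphic family of maps is used to produce interior points of an invariant set. For completely invariant sets, one convergent sequence of maps already produces a flat point.

\begin{theorem}\label{thm-nondiscrete}
If a rational semigroup $G$ is not discrete, then $E(G)$ is $\rs$, a circle or an arc of a circle. This applies in particular if $G$ is uncountable.
\end{theorem}

\begin{proof}
Let $g_n\in G$ converge to $g$ in $\rat_d$, with $g_n\ne g$, and write $E=E(G)$. Since $E$ is closed, $g(E)\subset E$. If $g(x)\in E$, then Hurwitz's theorem gives $x_n\to x$ with $g_n(x_n)=g(x)$, so $x\in E$. Thus $g^{-1}(E)=E$.

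Let $\varepsilon_n>0$ be the distance from $g_n$ to $g$ in a chart of the manifold $\rat_d$. Along a subsequence, the normalized differences converge to a non-zero tangent vector at $g$. This means that $(g_n-g)/\varepsilon_n$ converges to a rational function $\dot g\not\equiv0$, locally uniformly in $\CC$ away from the poles of $g$. Choose $x\in E\cap\CC$ which is not a pole of $g$ and satisfies $\dot g(x)g'(x)\ne0$. Using the local inverse of $g$ at $x$, put $\varphi_n:=g^{-1}\circ g_n$. Uniformly near $x$ we have
\[
\varphi_n(z)=z+\varepsilon_n\bigl(\dot g(z)/g'(z)+o(1)\bigr),
\]
and $\varphi_n(z)\in E$ if and only if $z\in E$.

Take a conformal coordinate $\zeta$ near $x$ in which the vector field $\dot g/g'$ is the constant $1$. Then $\varphi_n^{\pm1}(\zeta)=\zeta\pm\varepsilon_n(1+o(1))$. For small real $t$, the iterates $\varphi_n^{\lfloor t/\varepsilon_n\rfloor}$ therefore converge near $x$ to $\zeta\mapsto\zeta+t$. As $E$ is closed, $x$ is flat, and Proposition \ref{prop-flat} applies.

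If $G$ is uncountable, then some $G\cap\rat_d$ is uncountable, so it has an accumulation point.
\end{proof}

\begin{theorem}\label{thm-foliated}
Let $G$ be a rational semigroup and $f\in G$. If $E(G)$ meets a superattracting basin, a Siegel disc or a Herman ring of $f$, then $E(G)=\rs$.
\end{theorem}

\begin{proof}
Replacing $f$ by an iterate, we may assume that the periodic point or the rotation domain is fixed. We show that $E=E(G)$ has a flat point and properly contains a Jordan curve. Then $E$ is neither a circle nor an arc, and Proposition \ref{prop-flat} gives $E=\rs$.

In the superattracting case, take a B\"ottcher disc on which $f(\zeta)=\zeta^k$, $k\ge2$. The closed invariant set $E$ contains the center. Being perfect, it also contains a point $\zeta_0\ne0$ of the disc. If $\omega^{k^n}=1$, then $\zeta\sim_f\omega\zeta$. These numbers $\omega$ are dense in the unit circle, so within the disc $E$ is a union of concentric circles and the center. Thus $\zeta_0$ is flat, and $E$ properly contains the curve $|\zeta|=|\zeta_0|$.

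In a rotation domain, every orbit is dense in the invariant circle which contains it. So, apart from the center of a Siegel disc, $E$ meets the domain in a union of invariant circles. Since $E$ is perfect, it contains at least one such circle $\Gamma$, and the points of $\Gamma$ are flat. As $f$ is injective on $\Gamma$ and $\deg f\ge2$, we have $\Gamma\subsetneq f^{-1}(\Gamma)\subset E$.
\end{proof}

\begin{cor}\label{cor-iff}
For a rational map $f$ of degree at least two, the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ has a geometrically attracting or parabolic cycle.
\item[(ii)] There is a M\"obius conjugate $g$ of $f$ such that $J(f)\cap J(g)=\emptyset$ and $E(\langle f,g\rangle)$ is disconnected.
\item[(iii)] $f$ belongs to a rational semigroup $G$ with $J(f)\ne E(G)\ne\rs$.
\end{enumerate}
\end{cor}

\begin{proof}
To obtain (ii) from (i), apply Theorem \ref{thm-disconnected} with $f_1=f_2=f$, and conjugate the resulting semigroup so that $g_1$ becomes $f$. Clearly (ii) implies (iii). If (iii) holds, then $E(G)$ meets the Fatou set of $f$. By Sullivan's theorem it meets a periodic Fatou component. By Theorem \ref{thm-foliated} and the classification of periodic components, this component belongs to a geometrically attracting or parabolic cycle.
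\end{proof}

\begin{cor}\label{cor-pcf}
Let $f$ and $g$ be rational maps of degree at least two with $J(f)\ne J(g)$. Suppose that neither has a geometrically attracting or parabolic cycle, as is the case for postcritically finite maps, or that both are polynomials. Then a closed set which is completely invariant under $f$ and $g$ is $\rs$ or has at most two points.
\end{cor}

\begin{proof}
We have to show that $E:=E(\langle f,g\rangle)$ is $\rs$. In the first case, $E$ differs from at least one of $J(f)$ and $J(g)$, and Corollary \ref{cor-iff} applies. In the second case, which is the theorem of \cite{st1}, the filled Julia sets are different. So the Julia set of one polynomial meets the basin of infinity of the other, and Theorem \ref{thm-foliated} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahl} L. V. Ahlfors, {\it Lectures on Quasiconformal Mappings}, 2nd ed., Amer. Math. Soc., 2006.

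\bibitem{be} W. Bergweiler and A. Eremenko, Meromorphic functions with linearly distributed values and Julia sets of rational functions, {\it Proc. Amer. Math. Soc.} 137 (2009), 2329--2333.

\bibitem{bers} L. Bers, Simultaneous uniformization, {\it Bull. Amer. Math. Soc.} 66 (1960), 94--97.

\bibitem{bul} S. Bullett, A combination theorem for covering correspondences and an application to mating polynomial maps with Kleinian groups, {\it Conform. Geom. Dyn.} 4 (2000), 75--96.

\bibitem{hm} A. Hinkkanen and G. J. Martin, The dynamics of semigroups of rational functions I, {\it Proc. London Math. Soc.} (3) 73 (1996), 358--384.

\bibitem{lev} G. M. Levin, Symmetries on Julia sets, {\it Math. Notes} 48 (1990), 1126--1131.

\bibitem{lp} G. Levin and F. Przytycki, When do two rational functions have the same Julia set?, {\it Proc. Amer. Math. Soc.} 125 (1997), 2179--2190.

\bibitem{maskit} B. Maskit, {\it Kleinian Groups}, Springer, 1988.

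\bibitem{ms} C. T. McMullen and D. P. Sullivan, Quasiconformal homeomorphisms and dynamics III. The Teichm\"uller space of a holomorphic dynamical system, {\it Adv. Math.} 135 (1998), 351--395.

\bibitem{mil} J. Milnor, {\it Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{st1} R. Stankewitz, Completely invariant Julia sets of polynomial semigroups, {\it Proc. Amer. Math. Soc.} 127 (1999), 2889--2898.

\bibitem{st2} R. Stankewitz, Completely invariant sets of normality for rational semigroups, {\it Complex Variables Theory Appl.} 40 (2000), 199--210.

\bibitem{sss} R. Stankewitz, T. Sugawa and H. Sumi, Some counterexamples in dynamics of rational semigroups, {\it Ann. Acad. Sci. Fenn. Math.} 29 (2004), 357--366.

\bibitem{sumi} H. Sumi, Random complex dynamics and semigroups of holomorphic maps, {\it Proc. London Math. Soc.} (3) 102 (2011), 50--112.

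\bibitem{sw} H. Sumi and T. Watanabe, Non-i.i.d.\ random holomorphic dynamical systems and the probability of tending to infinity, {\it Nonlinearity} 32 (2019), 3742--3771.

\end{thebibliography}

\end{document}
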